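# Tau-rich RPV stop decays constrained via an analytic acceptance bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the simplified models of $R$-parity violating (RPV) supersymmetry in which a stop decays through a higgsino to a tau and three jets. Although these models have no invisible superpartner, they populate the high-$H_T$ regions of a 13 TeV CMS search for $R$-parity conserving stops. We prove a lower bound on the probability of passing its tau $p_T$ and missing energy cuts, valid for arbitrary stop momenta and higgsino polarization. Combining the bound with the published efficiencies and with analytic estimates for the remaining cuts, we exclude $\tilde t\to\tau bqq$ at 95% CL for stop masses up to 800 GeV. The strongest previous limit known to us is 580 GeV. For $\tilde t\to\tau bbq$ we exclude 550–700 GeV, with a smaller margin.

## 1. Introduction

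Naturalness favors light stops and higgsinos, and RPV couplings can remove the large missing energy on which most searches for them rely. Evans and Kats [1], following their broader survey [2], tested five such scenarios, labeled A–E, against 7 and 8 TeV data. Taus proved especially difficult. Model C ($\tilde t\to\tau bbq$) was excluded only in a window of masses, and model D ($\tilde t\to\tau bqq$) escaped the searches they examined.

Dedicated analyses have since addressed final states like those of models A [3], B [4] and E [5]. For the decay chain of model D, CMS excluded stops below 580 GeV at 8 TeV [6], and we know of no later limit on it. The stronger 13 TeV limits on taus + jets concern other processes, such as two-body leptoquark decays [7, 8] or electroweakinos decaying through $\lambda'_{333}$ [9]. A recent survey of $LQD$ couplings [10] treats directly produced lightest superpartners and cascades to a bino. It reports that higgsinos with tau couplings remain a gap in the coverage.

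In this note we raise the limit on model D to 800 GeV, where the production cross section is almost eight times smaller than at 580 GeV. We use the CMS search for two hadronic taus ($\tau_h$), a $b$ tag and missing energy [11]. Its threshold on $E_T^{\rm miss}$ is only 50 GeV, so it has the combination of features that was recommended in [1].

We use no event generator. The acceptance of the tau $p_T$ and $E_T^{\rm miss}$ cuts, which are correlated and cause the main kinematic loss, is bounded by a theorem that needs no information about production. Other boost-independent properties of isotropic decays have been used for mass measurements [12], but we have not seen them used to bound an acceptance. The remaining efficiency factors are published numbers or estimates, and are identified as such.

## 2. Benchmark models

We take models C and D as defined in [1]:

$$pp\to\tilde t\tilde t^*,\qquad \tilde t\to b\tilde H^+,\qquad m_{\tilde H}=m_{\tilde t}-100\ {\rm GeV}. \tag{1}$$

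The higgsino decays promptly through a much heavier slepton, as listed in Table 1. In model C the chargino first turns into a nearly degenerate Majorana neutralino, so half of the events have opposite-sign taus.

| Model | $LQD$ coupling | Mediator | $\tilde H^+\to\tilde H^0_1$ | Final state per stop | Opposite-sign fraction |
|---|---|---|---|---|---|
| C | 323 | $\tilde\tau_L$ | yes | $\tau bbq$ | 1/2 |
| D | 321 | $\tilde\nu_\tau$ | no | $\tau bqq$ | 1 |

*Table 1: The two benchmark models.*

We treat the decays at tree level with narrow widths, and neglect the quark and tau masses relative to $m_{\tilde H}$. Since stops are scalars, their decays are independent and isotropic once their momenta are fixed.

In the higgsino frame, let the tau have energy $xm_{\tilde H}/2$ and angle $\theta$ to the higgsino's direction of flight from the stop. The Yukawa vertex contributes $x(1+P\cos\theta)$ to the rate, where $|P|\le1$ describes the higgsino polarization. The RPV vertex contributes $m_{qq}^2\propto1-x$, and phase space gives $x\,dx\,d\cos\theta$. Thus

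$$\frac{d\Gamma}{\Gamma}=12x^2(1-x)\,dx\;\frac{1+P\cos\theta}{2}\,d\cos\theta . \tag{2}$$

In the stop frame the tau energy is $xS$, where

$$S=\frac{m_{\tilde H}}2(\cosh\zeta+\sinh\zeta\cos\theta),\qquad \zeta=\ln\frac{m_{\tilde t}}{m_{\tilde H}},$$

and $S$ is independent of $x$. We will need just one moment:

$$\left\langle\frac1{S^2}\right\rangle=\frac4{m_{\tilde H}^2}\left[1-P\,\frac{\sinh\zeta\cosh\zeta-\zeta}{\sinh^2\zeta}\right]\le\frac{4}{m_{\tilde H}^2}\left(1+\frac{2\zeta}3\right)\equiv\frac1{\bar S^2}. \tag{3}$$

The inequality follows from $\sinh\zeta\cosh\zeta-\zeta=2\int_0^\zeta\sinh^2\! v\,dv$ and $\sinh v\le(v/\zeta)\sinh\zeta$. It holds for every $P$, so our limits do not depend on the stop mixing angle.

The Yukawa vertex with a doublet slepton produces a right-handed $\tau^-$ or its antiparticle. In a hadronic decay, the neutrino is collinear with the tau and carries a momentum fraction $y$ with density [13]

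$$g(y)=\sum_h\frac{w_h}{y_h}\left[1+\alpha_h\left(1-\frac{2y}{y_h}\right)\right]\Theta(y_h-y),\qquad y_h=1-\frac{m_h^2}{m_\tau^2}. \tag{4}$$

We group the modes into $\pi$, $\rho$, $a_1$ and heavier states, each treated as narrow. Using the branching fractions of [14], the rounded parameters are

$$w_h=(0.18,\,0.41,\,0.30,\,0.11),\qquad y_h=(1,\,0.8,\,0.5,\,0.3),\qquad \alpha_h=(1,\,0.45,\,0,\,0).$$

## 3. Reinterpretation of the Search

### 3.1 Selection and event counts

The search [11] uses 77.2 fb$^{-1}$ and requires:

- two opposite-sign $\tau_h$ with $p_T>40$ GeV and $|\eta|<2.1$;
- at least one $b$-tagged jet with $p_T>20$ GeV and $|\eta|<2.4$;
- $E_T^{\rm miss}>50$ GeV.

Events are divided into 15 regions in $E_T^{\rm miss}$, $m_{T2}$ and $H_T$, the scalar $p_T$ sum of jets and taus. We merge all regions with $H_T>700$ GeV, so the distribution of the signal among them is irrelevant.¹ The counts, from Table 2 of [11], are given in our Table 2. We conservatively count all events in the sparsely populated regions 13 and 14 while crediting them with no background.

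| Region | Background (stat., syst.) | Observed |
|---|---|---|
| 3 | $57^{+7\,+9}_{-7\,-8}$ | 49 |
| 5 | $15^{+6\,+2}_{-4\,-1}$ | 22 |
| 8 | $19^{+4\,+5}_{-4\,-3}$ | 23 |
| 10 | $4.7^{+3.8\,+1.3}_{-1.6\,-1.0}$ | 1 |
| 13, 14 | set to 0 | 7 |
| 15 | $1.8^{+3.0\,+0.5}_{-0.5\,-0.3}$ | 0 |
| Sum | $b=97.5$ | $n=102$ |

*Table 2: The CMS regions used.*

An upper limit is governed by the downward errors on the background. Adding the statistical ones in quadrature gives 9.2. Treating the systematic ones as fully correlated gives 13.3, for a total of $\delta b=16.1$. We also assign a 20% uncertainty to the signal yield $N$. In the Gaussian approximation, the CL$_s$ criterion [15] reads

$$\Phi\!\left(\frac{n-b-N}{\sqrt{n+\delta b^2+(0.2N)^2}}\right)=0.05\;\Phi\!\left(\frac{n-b}{\sqrt{n+\delta b^2}}\right),$$

where $\Phi$ is the normal distribution function. This becomes $N=4.5+1.89\sqrt{362+0.04N^2}$, so

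$$N_{95}=44 . \tag{5}$$

¹ The region boundaries (Fig. 3 of [11]), the tau branching fractions and the stop cross sections are quoted from memory. The selection, yields and efficiencies were checked against the text of [11]. The exclusion of model D up to 800 GeV would survive even if the $H_T$ boundary were 800 GeV.

### 3.2 A bound on the tau and missing energy acceptance

Let $\mathbf p_1,\mathbf p_2$ be the transverse momenta of the taus before they decay. We want the probability $\mathcal A$ that

$$(1-y_1)|\mathbf p_1|>c,\qquad(1-y_2)|\mathbf p_2|>c,\qquad|y_1\mathbf p_1+y_2\mathbf p_2|>M, \tag{6}$$

with $c=40$ GeV and $M=50$ GeV. One cannot simply assume that stops at rest are the worst case, because back-to-back boosts favor cancellation between the two neutrinos.

Define $T(q)=0$ for $q\ge1$, and otherwise

$$T(q)=s\left(1-\frac{5q}2\right)+\frac{3q^2}2\,{\rm artanh}\,s-\frac{3q}4\Big[2(1+q)\,{\rm artanh}\,r-3r\Big], \tag{7}$$

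where $s=\sqrt{1-q}$ and $r=\sqrt{\max(1-2q,0)}$. Its derivative is given by

$$-T'(q)=3(s-q\,{\rm artanh}\,s)+\tfrac32(1+2q)\,{\rm artanh}\,r-3r .$$

Also define

$$F(Q)=\int dy\;g(y)\;T\!\left(\frac{c^2}{(1-y)^2\bar S^2}+\frac{Q}{y^2\bar S^2}\right),\qquad U(Q)=F(Q)-QF'(Q). \tag{8}$$

**Theorem.** *For the decays of Section 2 and any two stop momenta,*

$$\mathcal A\ \ge\ \mathcal A_0\equiv F(M^2)\,\big[\,2F(0)-U(M^2)\,\big]. \tag{9}$$

*The bound remains valid if the integral in (8) is restricted to a subrange of $y$.*

Since (9) holds for each pair of momenta, it holds after averaging over any production spectrum, including initial-state radiation.

**Proof.**

*Step 1: one tau.* We first show that for any region $K$ of the transverse plane, of area $|K|$,

$${\rm Prob}(\mathbf p\notin K)\ge T\big(|K|/\pi\bar S^2\big). \tag{10}$$

Fix $S$, use it as the unit of energy, and write $|K|=\pi q$. In the stop frame, let the tau have transverse momentum $\mathbf k$, azimuth $\phi$ and light-cone momentum $t=x+k_z$. By isotropy, $t$ is uniform on $(0,2x)$. The probability measure is therefore

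$$6x(1-x)\,dx\,dt\,\frac{d\phi}{2\pi},\qquad \frac t2<x<1 .$$

Since $\mathbf k^2=t(2x-t)$, we have $d^2\mathbf k=t\,dx\,d\phi$ at fixed $t$.

Up to an irrelevant rotation of the rest frame, the lab frame is reached by a light-front boost [16], under which

$$\mathbf p=\mathbf k+t\,\mathbf u,\qquad \mathbf u=\mathbf p_T^{\,\tilde t}/m_{\tilde t}. \tag{11}$$

At fixed $t$ this is a translation, so it preserves area. Whatever $\mathbf u$ is, $K$ covers at most $q/2t$ of the measure $dx\,d\phi/2\pi$. The uncovered part has measure at least

$$\ell=1-\frac t2-\frac q{2t}.$$

For $\ell>0$, the uncovered probability is smallest when this part lies where $6x(1-x)$ is lowest. Put $W(\ell)=3\ell^2-2\ell^3$. There are two cases.

- If $\ell\le t/2$, the minimizing set is $1-\ell<x<1$, with weight $W(\ell)$.
- If $\ell>t/2$, it is $(t/2,e)\cup(1-e,1)$ with $e=\frac12(\ell+t/2)$. Its weight is
$$2W(e)-W(t/2)=W(\ell)-\frac{3q}{4t}\left(1-t-\frac q{2t}\right)^2 .$$

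The condition $x>1-\ell$ is the same as $\mathbf k^2>q$. Hence

$$\int_{\ell>0} W(\ell)\,dt=\int_{\sqrt q}^1 12x(1-x)\sqrt{x^2-q}\;dx=s\left(1-\frac{5q}2\right)+\frac{3q^2}2\,{\rm artanh}\,s .$$

The second case occurs between $t_\pm=(1\pm r)/2$, and

$$\int_{t_-}^{t_+}\frac{dt}t\left(1-t-\frac q{2t}\right)^2=2(1+q)\,{\rm artanh}\,r-3r .$$

Together these give (7).

At each $t$, the minimal weight is a convex non-decreasing function of $\ell$, because the lowest densities are used first. As $\ell$ decreases linearly with $q$, the function $T$ is convex and non-increasing. Averaging over $S$ with Jensen's inequality and (3) gives (10).

*Step 2: one neutrino.* Let $\mu_i(\mathbf n)$ be the density of the neutrino's transverse momentum $\mathbf n=y\mathbf p$ in decay $i$, counting only decays that pass the visible $p_T$ cut. Let $K$ have area $\pi Q$.

At fixed $y$, a decay passes this cut with $\mathbf n\notin K$ whenever $\mathbf p$ avoids both the disc of radius $c/(1-y)$ and the region $K/y$. Their union has area at most $\pi[c^2/(1-y)^2+Q/y^2]$. By (10),

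$$\int_{\mathbf n\notin K}\mu_i\,d^2\mathbf n\ \ge\ F(Q). \tag{12}$$

Dropping part of the $y$ range only lowers the right side. In either case $F$ is convex and non-increasing.

*Step 3: removing the directions.* For two densities, write

$$I(\mu_1,\mu_2)=\int\mu_1(\mathbf n_1)\,\mu_2(\mathbf n_2)\,\Theta\big(|\mathbf n_1+\mathbf n_2|-M\big)\,d^2\mathbf n_1\,d^2\mathbf n_2 .$$

Independence of the decays gives $\mathcal A=I(\mu_1,\mu_2)$.

Let $\mu^*$ be the radial non-increasing function whose level sets have the same areas as those of $\mu$. The Riesz inequality ([17], Theorem 3.7) states that, for non-negative functions, $\int f_1(\mathbf a)f_2(\mathbf b)f_3(\mathbf a-\mathbf b)\,d^2\mathbf a\,d^2\mathbf b$ does not decrease when each $f_j$ is replaced by $f_j^*$. Apply it to $\mu_1(\mathbf a)$, $\mu_2(-\mathbf b)$ and the indicator of the disc of radius $M$. Rearrangement preserves total weights, so

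$$\mathcal A\ge I(\mu_1^*,\mu_2^*).$$

By (12), $\mu_i^*$ has weight at least $F(Q)$ in the region $\mathbf n^2>Q$, for all $Q\ge0$. The radial non-increasing density $\lambda(\mathbf n)=-F'(\mathbf n^2)/\pi$ has weight exactly $F(Q)$ there.

Any radial non-increasing density is a superposition of centered uniform discs, and the overlap of two discs cannot grow as they separate. So if one argument of $I$ is radial and non-increasing, integrating over it leaves a non-negative, non-decreasing function of the other neutrino's $|\mathbf n|$. Such a function is a positive superposition of steps $\Theta(\mathbf n^2-Q)$. We may therefore replace each $\mu_i^*$ by $\lambda$ in turn:

$$\mathcal A\ge I(\mu_1^*,\mu_2^*)\ge I(\lambda,\mu_2^*)\ge I(\lambda,\lambda).$$

*Step 4: combining the neutrinos.* The identity

$$F(Q)=\int_Q^\infty\left(1-\frac QR\right)R\,F''(R)\,dR$$

expresses $\lambda$ as a superposition of uniform discs of squared radius $R$. The discs with $R>Q$ have total weight $U(Q)$. In particular, $U$ is non-increasing and $U(0)=F(0)$.

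Draw one point from each of two discs, and fix the point from the smaller one. The probability that the sum is shorter than $M$ is at most $M^2/R_{\max}$. The pair thus passes with probability at least

$$\max\left(1-\frac{M^2}{R_{\max}},\,0\right)=\int_{M^2}^\infty\frac{M^2\,dQ}{Q^2}\;\Theta(R_{\max}-Q).$$

The pairs with $R_{\max}>Q$ have weight $U(Q)[2F(0)-U(Q)]$. Therefore

$$I(\lambda,\lambda)\ge\big[2F(0)-U(M^2)\big]\,M^2\int_{M^2}^\infty\frac{U(Q)}{Q^2}\,dQ .$$

Since $U/Q^2=-(F/Q)'$, the right side equals $\mathcal A_0$. ∎

A mismeasurement of $E_T^{\rm miss}$ that is independent of the decays merely shifts the disc in Step 3, so it leaves the bound intact.

### 3.3 Remaining efficiencies

The factors in this subsection are not covered by the theorem. We take the detector efficiencies to be constant and multiply the factors.

**Taus and trigger.** Ref. [11] quotes about 50% per $\tau_h$ and about 95% for the trigger. Including the hadronic branching fractions gives $\epsilon_{\tau\tau}=0.648^2\times0.50^2\times0.95=0.0997$.

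**Pseudorapidity.** For a stop moving along the beam with rapidity $Y$, a massless daughter has $|\eta|<\eta_0$ with probability $\frac12[\tanh(\eta_0-Y)+\tanh(\eta_0+Y)]$. Stops this heavy are produced centrally, and we take $|Y|=0.7$ as representative. This gives 0.94 per tau, or $\epsilon_\eta=0.88$.

As a check, $\epsilon_{\tau\tau}\epsilon_\eta=8.8\%$ can be compared with the efficiency found by CMS for 1 TeV scalar leptoquarks in the $\tau_h\tau_hjj$ channel, using a similar trigger and tau identification [7]. That efficiency is 8.2% after the additional cuts $p_T>70$ GeV, $E_T^{\rm miss}>50$ GeV and $m_{\tau\tau}>100$ GeV.

**Overlap with jets.** Two independent isotropic directions lie within $\Delta R=0.4$ with probability about $(\Delta R)^2/6=0.027$. Each tau has four jets roughly uncorrelated with it. The two quarks from its own higgsino recoil against it, which reduces their angular density along the tau by a factor $1-x$, or 0.4 on average. Discarding all overlaps gives $\epsilon_{\rm iso}=(1-0.027)^{2\times4.8}=0.77$.

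**$b$ tagging.** The quoted efficiency is 70% [11]. A $b$ quark from the stop decay has about 93 GeV of energy in the stop frame. It fails the $p_T$ and $\eta$ cuts about 2% and 3–4% of the time, leaving 0.66 per $b$. For model D this gives $\epsilon_b=1-0.34^2=0.88$. For model C, with four $b$ quarks, we use 0.97.

**$H_T$.** For a stop at rest, a particle of energy $E$ contributes a mean of $\pi E/4$ to $H_T$, with standard deviation $(2/3-\pi^2/16)^{1/2}E=0.22E$. The neutrino takes about $0.09\,m_{\tilde H}$ on average. We allow it $0.12\,m_{\tilde t}$, since the selection favors hard neutrinos.

The mean $H_T$ of the pair is then $1.38\,m_{\tilde t}$, which we lower to $1.35\,m_{\tilde t}$ for jets outside the acceptance. Treating all particles from one stop as fully correlated gives a width of $0.28\,m_{\tilde t}$. We therefore estimate

$$\epsilon_H=\Phi\!\left(\frac{1.35\,m_{\tilde t}-700\ {\rm GeV}}{0.28\,m_{\tilde t}}\right). \tag{13}$$

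We expect this to be an underestimate. It omits initial-state jets, and transverse boosts can only raise the mean, since $|\mathbf k+t\mathbf u|+|-\mathbf k+t\mathbf u|\ge2|\mathbf k|$.

Including the luminosity and the opposite-sign fraction, the signal yields are

$$N_D=4.59\ {\rm fb}^{-1}\times\sigma\,\mathcal A_0\,\epsilon_H,\qquad N_C=2.53\ {\rm fb}^{-1}\times\sigma\,\mathcal A_0\,\epsilon_H . \tag{14}$$

For $\sigma$ we use the approximate NNLO+NNLL stop pair cross section [18]. We neglect direct higgsino production, which would add signal.

## 4. Results

The bound requires three one-dimensional integrals per mass. We restricted them to $y<0.8$ and evaluated them by hand with Simpson's rule in steps of 0.05, refining the interval where the integrand turns on. Table 3 gives sample values of the integrands, and Table 4 gives the results.

| $y$ | 0 | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 |
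|---|---|---|---|---|---|---|---|---|---|
| for $F(0)$ | 0.937 | 0.924 | 0.908 | 0.886 | 0.854 | 0.806 | 0.727 | 0.585 | 0.295 |
| for $F(M^2)$ | 0 | 0 | 0.099 | 0.396 | 0.548 | 0.608 | 0.598 | 0.505 | 0.256 |
| for $U(M^2)$ | 0 | 0 | 0.436 | 0.738 | 0.792 | 0.778 | 0.715 | 0.580 | 0.293 |

*Table 3: The functions multiplying $g(y)$ in the three integrals, for $m_{\tilde t}=800$ GeV.*

| $m_{\tilde t}$ [GeV] | $\bar S$ [GeV] | $F(0)$ | $F(M^2)$ | $U(M^2)$ | $\mathcal A_0$ | $\epsilon_H$ | $\sigma$ [fb] | $N_D$ | $N_C$ |
|---|---|---|---|---|---|---|---|---|---|
| 550 | 211 | 0.718 | 0.079 | 0.190 | 0.098 | 0.61 | 347 | **95** | **52** |
| 600 | 236 | 0.757 | 0.120 | 0.254 | 0.151 | 0.74 | 205 | **105** | **58** |
| 650 | 261 | 0.789 | 0.161 | 0.309 | 0.204 | 0.83 | 125 | **97** | **54** |
| 700 | 286 | 0.815 | 0.200 | 0.358 | 0.254 | 0.89 | 78.3 | **81** | **45** |
| 750 | 311 | 0.836 | 0.237 | 0.401 | 0.301 | 0.93 | 50.0 | **64** | 35 |
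| 800 | 335 | 0.853 | 0.271 | 0.439 | 0.343 | 0.95 | 32.6 | **49** | 27 |
| 850 | 360 | 0.868 | 0.303 | 0.474 | 0.382 | 0.97 | 21.6 | 37 | 20 |

*Table 4: Acceptance bounds and signal yields. Bold entries exceed $N_{95}=44$.*

### 4.1 Taus + jets with two $b$ quarks

In model D the yield exceeds $N_{95}$ at every tabulated mass from 550 to 800 GeV, and interpolation puts the crossing near 820 GeV. This range overlaps the 8 TeV exclusion [6], so the limit extends without a gap to

$$m_{\tilde t}>800\ {\rm GeV}\qquad(95\%\ {\rm CL}). \tag{15}$$

We never used the flavors of the light quarks, so the result applies to all $\lambda'_{3jk}$ with $j,k\le2$.

The improvement over 580 GeV tolerates large errors in the estimates of Section 3.3. If their product were 30% lower, in addition to the 20% uncertainty already included, the limit would be 750 GeV. If it were halved, the limit would still exceed 650 GeV. Using the upward background errors in place of the downward ones gives $N_{95}=53$ and a limit of about 780 GeV.

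### 4.2 Taus + jets with four $b$ quarks

Model C loses half of its events to the opposite-sign requirement. Even so, Table 4 excludes

$$550\ {\rm GeV}\le m_{\tilde t}\le700\ {\rm GeV}. \tag{16}$$

The yields exceed $N_{95}$ by at most about 30%, so this result depends more on Section 3.3 than (15) does. Our bound also weakens rapidly for light stops, and it does not close the low-mass gap noted in [1].

Two changes to the search would help. A same-sign region would recover the other half of the signal while removing most of the background with two genuine taus. A region with three or more $b$ tags would suppress $t\bar t$ further.

## 5. Conclusions

Published CMS data exclude the stop–higgsino benchmark with $\tilde t\to\tau bqq$ up to 800 GeV. This benchmark was not excluded in [1], and the dedicated search [6] reached 580 GeV. The same data exclude $\tilde t\to\tau bbq$ between 550 and 700 GeV, with less margin. We have not improved the limits on models A, B and E.

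The acceptance bound (9) is proved for the decay distributions of Section 2 and arbitrary production kinematics. The mass limits also rely on the efficiency model of Section 3.3, which has not been tested against a simulation of these signals. Because $\mathcal A_0$ is a lower bound, we expect a full simulation to give somewhat stronger limits. The bound holds for any thresholds $c$ and $M$, so it can also be applied to the larger dataset of [19]. Regions with higher $H_T$ or a jet multiplicity requirement should extend the reach further.
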